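# A short proof of the Quillen equivalence between Γ-spaces and commutative $\mathcal I$-space monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave and Schlichtkrull constructed a Quillen equivalence between Γ-spaces and commutative $\mathcal I$-space monoids with the group completion model structure. We give a short proof for the same adjunction. We show that an explicit functor is a left inverse of the left adjoint up to homotopy, by checking this on free objects one simplicial degree at a time. Their two group completion theorems are proved along the way.

## 1. Statement and context

Until §6, spaces are simplicial sets. Let $\mathcal I$ be the category of the sets $\mathbf n=\{1,\dots,n\}$, $n\ge0$, and injections. Let $\mathcal C$ be the category of commutative monoids in $\mathcal I$-spaces for the convolution product $\boxtimes$, with the positive $\mathcal I$-model structure. Its coproduct is $\boxtimes$ and its zero object is $*$. The homotopy colimit $A_{h\mathcal I}$ of an object $A$ is a monoid, and $A$ is *grouplike* if $\pi_0A_{h\mathcal I}$ is a group.

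Write $A\otimes K$ for the tensor with a based space $K$. The bar construction $BA=A\otimes S^1$ is left adjoint to the levelwise loop functor $\Omega$. For cofibrant $A$, let $\eta_A\colon A\to\Omega((BA)^{\rm fib})$ be the derived unit. Let $P\in\mathcal C$ be free on one point at level $\mathbf 1$. Factor $\eta_P$ as a cofibration
$$\xi\colon P\to E$$
followed by an acyclic fibration. The *group completion model structure* $\mathcal C_{\rm gp}$ is the left Bousfield localization at $\xi$. We call its weak equivalences *gp-equivalences*.

Let $\mathcal F$ be the category of based sets $k^+=\{0,\dots,k\}$. Let $\mathcal G$ be the category of Γ-spaces, that is, based functors from $\mathcal F$ to based spaces, with the stable Q-model structure. The powers $E^{\times k}$ form a based functor on $\mathcal F^{\rm op}$. Choose a based functor $C\colon\mathcal F^{\rm op}\to\mathcal C$ with cofibrant values and natural acyclic fibrations $C(k^+)\to E^{\times k}$. A projectively cofibrant replacement among based diagrams is one such choice. Define a simplicial adjunction by
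$$\Lambda X=\int^{k^+}C(k^+)\otimes X(k^+),\qquad \Phi A=\operatorname{Map}(C(-),A).$$

**Theorem A** ([SS13, Theorem 1.5 and Corollary 1.6]). *The adjunction $\Lambda\colon\mathcal G\rightleftarrows\mathcal C_{\rm gp}:\Phi$ is a Quillen equivalence. The functor sending a cofibrant $A$ to the spectrum $B^\infty A$ of based homotopy colimits of the $B^nA$ induces an equivalence from the homotopy category of grouplike objects of $\mathcal C$ to that of connective spectra.*

A map $M\to N$ of homotopy commutative monoids is a *group completion* if $N$ is grouplike and $BM\to BN$ is a weak equivalence.

**Theorem B** ([SS13, Theorems 1.2 and 1.3]). *The fibrant objects of $\mathcal C_{\rm gp}$ are the grouplike fibrant objects of $\mathcal C$. A map $A\to A'$ is a gp-equivalence if and only if $B(A_{h\mathcal I})\to B(A'_{h\mathcal I})$ is a weak equivalence. Fibrant replacements in $\mathcal C_{\rm gp}$, and the maps $\eta_A$ for cofibrant $A$, induce group completions on homotopy colimits.*

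Both theorems also hold for topological spaces (§6). We do not treat the separate units model structure of [SS13].

### Previous proofs

The proof of Theorem A in [SS13] first develops flat and semistable $\mathcal I$-spaces. It then identifies $\Phi A$ through a chain of auxiliary Γ-spaces and a comparison theorem for bi-Γ-spaces. Finally, it stabilizes both model categories and applies a compact generator argument. I know of no other proof for this adjunction.

There are indirect routes to the underlying equivalence of homotopy theories. One combines operadic rectification [SS12, Theorem 1.2] with May's recognition principle; see [Y, §5.3] for a recent ∞-categorical account of the latter. Another specializes Lenz's $G$-global comparison [Le, Theorem 2.3.1], whose proof uses an auxiliary model category of Γ-objects in commutative monoids. These comparison theorems carry the difficulty, and one must still identify the Quillen pair.

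### What is new

The theorems and the adjunction are due to [SS13], as is the Γ-space $HA$ used below, there called $A_\Gamma$. The contribution here is the proof. Its main step is a natural chain of three stable equivalences between $X$ and $H\Lambda X$ (Proposition 4). This determines the derived unit for all $X$ at once, and $H\simeq\Phi$ follows as a consequence. The argument needs no operads, flatness, semistability, bi-Γ-spaces, stabilized model categories or compact generators, and it assumes no result of [SS13].

Reduction to degreewise free objects is a classical device of Quillen. Lemma 1 is a special case of a lemma in [SS13], with a direct proof. Proposition 2(c) is Schlichtkrull's form of the Barratt–Priddy–Quillen theorem [Sl]; compare also [J].

## 2. Background

We use the following standard facts.

**(F1)** [SS12, §3.1 and Proposition 3.5]. The category $\mathcal C$ is a cofibrantly generated, proper, simplicial model category. Its weak equivalences, the *$\mathcal I$-equivalences*, are detected by $(-)_{h\mathcal I}$. Its acyclic fibrations are the maps that are acyclic Kan fibrations at all positive levels. An object is fibrant when its positive levels are Kan complexes and all structure maps between them are weak equivalences. Being locally presentable, $\mathcal C$ is combinatorial.

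**(F2)** [Sw, Theorem 1.5]. The category $\mathcal G$ is a simplicial model category with levelwise acyclic fibrations. Its weak equivalences, the *stable equivalences*, are detected by the homotopy groups $\pi_*^sX$ of the spectrum $\{X(S^n)\}$. Its fibrant objects are the levelwise Kan, very special Γ-spaces. Here *special* means that the Segal maps $X(k^+)\to X(1^+)^k$ are weak equivalences. *Very special* means that, in addition, the monoid $\pi_0X(1^+)$ is a group.

**(F3)** [Se, Proposition 1.4], [BF, Theorem 4.2]. The spectrum of a very special $X$ is, after realization, a connective Ω-spectrum. Thus $\pi_iX(1^+)\cong\pi_i^sX$ for $i\geq0$, and a stable equivalence between very special Γ-spaces is a level equivalence.

**(F4)** The inclusion of a finite wedge of Γ-spaces into their product is a stable equivalence. Stable equivalences are closed under wedges, finite products, filtered colimits, based homotopy colimits and diagonals of simplicial objects. These are the usual facts about spectra, since $X\mapsto X(S^n)$ commutes with each of these constructions.

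**(F5)** A left proper, combinatorial, simplicial model category has a left Bousfield localization at any cofibration. The localization has the same three properties, and its fibrant objects are the fibrant local objects [Lu, A.3.7.3]. A simplicial adjunction into a left proper simplicial model category is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrant objects [Lu, A.3.7.2]. A Quillen adjunction is a Quillen equivalence if its derived unit is invertible and its right adjoint reflects weak equivalences between fibrant objects [Ho, 1.3.16].

### Underlying spaces

Let $UA=A_{h\mathcal I}/B\mathcal I$ be the based homotopy colimit. Since $B\mathcal I$ is contractible, $A_{h\mathcal I}\to UA$ is a weak equivalence. We have
$$W(\mathbf n)\xrightarrow{\ \simeq\ }UW\qquad\text{for fibrant }W\in\mathcal C\text{ and }n\ge1.\tag{1}$$

To see this, let $\mathcal I_+\subset\mathcal I$ be the full subcategory of nonempty sets. The natural maps $\mathbf n\to\mathbf n\sqcup\mathbf 1\leftarrow\mathbf 1$ show that it is contractible. It is homotopy cofinal, because each $(\mathbf n\downarrow\mathcal I_+)$ has an initial object or equals $\mathcal I_+$. Now (1) follows from Quillen's lemma: the values of a diagram of weak equivalences are the homotopy fibres of its homotopy colimit over the nerve [GJ, IV.5.7].

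### Reduction to free objects

Let $P_n\in\mathcal C$ be free on $\mathcal I(\mathbf n,-)$, so that $P=P_1$. Let $\mathbb S$ be the Γ-space $T\mapsto T$, so that $\mathbb S^{\times k}=\mathcal F(k^+,-)$. Call an object *free* if it is a coproduct of objects $P_n$ with $n\geq1$, or a wedge of objects $\mathbb S^{\times k}$.

An object $Z$ of $\mathcal C$ or $\mathcal G$ is a simplicial object $[q]\mapsto Z_q$ in discrete objects. Colimits are formed degreewise, and $(Z\otimes K)_q$ is the coproduct of copies of $Z_q$ indexed by $K_q\setminus\{*\}$. By (F1) and (F2), generating cofibrations are obtained by tensoring $\partial\Delta^r_+\to\Delta^r_+$ with $P_n$ or $\mathbb S^{\times k}$. Attaching a cell therefore adds free summands in each degree. So every cofibrant object is a retract of an object $Z$ with all $Z_q$ free.

Call a functor $F$ *degreewise* if it comes with a natural identification $FZ\cong\operatorname{diag}([q]\mapsto FZ_q)$. Call a natural transformation degreewise if it respects these identifications. Colimits, tensors, products, $\boxtimes$ and Bousfield–Kan homotopy colimits are degreewise by their formulas. Taking diagonals and retracts gives the following principle, which applies equally to functors of two variables.

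**(R)** *A degreewise natural map of spaces, or of Γ-spaces, that is a weak, respectively stable, equivalence on free objects is one on all cofibrant objects.*

## 3. The functor $H$

The canonical maps $A(\mathbf m)\times A'(\mathbf n)\to(A\boxtimes A')(\mathbf m\sqcup\mathbf n)$ and the projections of $A\boxtimes A'$ to its factors give
$$A_{h\mathcal I}\times A'_{h\mathcal I}\xrightarrow{\ \mu\ }(A\boxtimes A')_{h\mathcal I}\xrightarrow{\ \rho\ }A_{h\mathcal I}\times A'_{h\mathcal I}.$$
The map $\mu$ makes $(-)_{h\mathcal I}$ lax monoidal and defines the multiplication of $A_{h\mathcal I}$. The composite $\rho\mu$ moves vertices along structure maps, so it is the identity on $\pi_0$.

**Lemma 1.** *If $A,A'\in\mathcal C$ are cofibrant, then $\mu$ and $\rho$ are weak equivalences.*

*Proof.* By (R) we may assume that $A$ and $A'$ are free. We have $\mathcal I(\mathbf m,-)\boxtimes\mathcal I(\mathbf n,-)=\mathcal I(\mathbf m\sqcup\mathbf n,-)$. Expanding into monomials, the underlying $\mathcal I$-set of a free object is thus a disjoint union of quotients $\mathcal I(\mathbf m,-)/G$ with $G\le\Sigma_m$.

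Both maps are defined for arbitrary $\mathcal I$-spaces and respect disjoint unions in each variable. So it suffices to treat $\mathcal I(\mathbf m,-)/G$ and $\mathcal I(\mathbf n,-)/G'$.

The space $N_m=\mathcal I(\mathbf m,-)_{h\mathcal I}=B(\mathbf m\downarrow\mathcal I)$ is contractible. The group $\Sigma_m$ acts freely on it, because morphisms in $\mathcal I$ are injective. Our maps are the quotients by $G\times G'$ of equivariant maps
$$N_m\times N_n\to N_{m+n}\to N_m\times N_n$$
between contractible free $(G\times G')$-spaces. Hence they are weak equivalences. ∎

Define $H\colon\mathcal C\to\mathcal G$ by
$$(HA)(T)=U(A\otimes T).$$
This functor is degreewise and preserves filtered colimits. We have $(HA)(S^n)=U(B^nA)$, so the spectrum of $HA$ is $B^\infty A$.

**Proposition 2.**

(a) *For cofibrant $A$, the Γ-space $HA$ is special. It is very special if $A$ is also grouplike.*

(b) *For any family of cofibrant objects, $\bigvee_\alpha HA_\alpha\to H(\coprod_\alpha A_\alpha)$ is a stable equivalence.*

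(c) *The map $\mathbb S\to HP$ given by the generator of $P$ is a stable equivalence.*

*Proof.* (a) Apply Lemma 1 to $A\otimes k^+=A^{\boxtimes k}$. Since $\pi_0(\rho\mu)$ is the identity, the resulting monoid $\pi_0(HA)(1^+)$ is $\pi_0A_{h\mathcal I}$.

(b) For a finite family, Lemma 1 shows that $H(\coprod A_\alpha)\to\prod HA_\alpha$ is a level equivalence. Its composite with our map is the inclusion of the wedge into the product, so (F4) applies. The general case is a filtered colimit of finite ones.

(c) The monoid $P\otimes T$ is free on the set $T\setminus\{*\}$ at level $\mathbf 1$. An element at level $\mathbf m$ is therefore a subset of $\mathbf m$ labelled by $T\setminus\{*\}$. In other words, $(P\otimes T)(\mathbf m)=T^m$, with injections acting by inserting base points. Using based homotopy colimits, our map factors as
$$\mathbb S\longrightarrow\mathbb S\wedge(N_1)_+
=\operatorname*{hocolim}_{\mathbf m\in\mathcal I}\mathbb S^{\vee m}
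\longrightarrow\operatorname*{hocolim}_{\mathbf m\in\mathcal I}\mathbb S^{\times m}=HP.$$
The first arrow is a level equivalence because $N_1$ is contractible. The second is a stable equivalence by (F4). ∎

## 4. Group completion

In the next lemma, $B\dashv\Omega$ denotes the derived adjunction on $\operatorname{Ho}(\mathcal C)$, with unit $\eta$ and counit $\varepsilon$.

**Lemma 3.** (a) *Every $\Omega W$ is grouplike.* (b) *If $A$ is grouplike, then $\eta_A$ is invertible.* (c) *The map $B\eta_A$ is invertible for every $A$.*

*Proof.* (a) Take $W$ fibrant. By (1), every component of $U\Omega W$ is represented by some $\gamma\in\pi_1W(\mathbf 1)$. The multiplication $W(\mathbf 1)^2\to W(\mathbf 2)$ restricts on the axes to the two structure maps $W(\mathbf 1)\to W(\mathbf 2)$. These become based homotopic in $UW$, so they agree on $\pi_1$ by (1). The multiplication therefore sends $(\gamma,\gamma^{-1})$ to $1$.

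(b) Take $A$ cofibrant and fibrant, and let $BA\to W$ be a fibrant replacement. There is a commutative diagram
$$\begin{array}{ccccc}
A(\mathbf 1)\wedge S^1&\to&(BA)(\mathbf 1)&\to&W(\mathbf 1)\\
\downarrow&&\downarrow&&\downarrow\\
UA\wedge S^1&\to&UBA&\xrightarrow{\simeq}&UW.
\end{array}$$
The top row is adjoint to $\eta_A(\mathbf 1)$. The lower left arrow is the first structure map of the spectrum of $HA$. By Proposition 2(a), (F3) and (1), the map $\eta_A(\mathbf 1)$ is a weak equivalence. Since $A$ and $\Omega W$ are fibrant, (1) shows that $\eta_A$ is an $\mathcal I$-equivalence.

(c) Both $\eta_{\Omega BA}$ and $\Omega B\eta_A$ are right inverses of $\Omega\varepsilon_{BA}$. The first is invertible by (a) and (b), so they are equal. Hence
$$B\eta_A\circ\varepsilon_{BA}=\varepsilon_{B\Omega BA}\circ B\Omega B\eta_A=\varepsilon_{B\Omega BA}\circ B\eta_{\Omega BA}=\mathrm{id}.$$
The other composite is the identity by a triangle identity. ∎

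*Proof of Theorem B.* The localization exists by (F5). By Lemma 3, the fibrant grouplike objects are, up to $\mathcal I$-equivalence, exactly the objects $\Omega W'$ with $W'$ fibrant. They are $\xi$-local, since $\operatorname{Map}(\xi,\Omega W')=\operatorname{Map}(B\xi,W')$ is a weak equivalence by Lemma 3(c).

Conversely, let $W$ be fibrant and $\xi$-local. Then every vertex of $W(\mathbf 1)=\operatorname{Map}(P,W)$ extends over the grouplike object $E$. By (1), $W$ is grouplike. This identifies the fibrant objects of $\mathcal C_{\rm gp}$.

For a map $f$ between cofibrant objects, the identity $\operatorname{Map}(f,\Omega W')=\operatorname{Map}(Bf,W')$ now gives
$$f\text{ is a gp-equivalence}\iff Bf\text{ is an }\mathcal I\text{-equivalence}.\tag{2}$$
Following [SS13], consider the natural maps
$$B(A_{h\mathcal I})\longleftarrow B(B\mathcal I,A_{h\mathcal I},B\mathcal I)\xrightarrow{\ \mu\ }(BA)_{h\mathcal I},$$
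where $A_{h\mathcal I}$ acts on $B\mathcal I=*_{h\mathcal I}$ through $A\to *$. For cofibrant $A$, both are weak equivalences in each bar degree, by contractibility of $B\mathcal I$ and Lemma 1. So (2) gives the asserted description of gp-equivalences between cofibrant objects. Both conditions in that description are invariant under $\mathcal I$-equivalence, so it holds in general.

Consequently, a gp-equivalence with grouplike target induces a group completion. This covers fibrant replacements in $\mathcal C_{\rm gp}$. By Lemma 3 and (2), it also covers $\eta_A$. ∎

Since $(HA)(S^n)=U(B^nA)$, statement (2) also shows:
$$H\text{ takes gp-equivalences between cofibrant objects to stable equivalences.}\tag{3}$$

## 5. Proof of Theorem A

### The adjunction

Consider the maps of Γ-spaces
$$\mathbb S^{\times k}\xrightarrow{\ a\ }(HE)^{\times k}\xleftarrow{\ b\ }H(C(k^+)),\tag{4}$$
natural in $k^+\in\mathcal F^{\rm op}$. The map $a$ is the $k$-th power of $\mathbb S\to HP\to HE$. It is a stable equivalence by Proposition 2(c), (3) and (F4). The map $b$ is induced by the $k$ components of $C(k^+)\to E^{\times k}$. Its source and target are special. At $1^+$, statement (1) identifies it with the weak equivalence $C(k^+)(\mathbf 1)\to E(\mathbf 1)^k$. So $b$ is a level equivalence.

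The $k$ projections $k^+\to1^+$ give a map $\sigma\colon C(1^+)^{\boxtimes k}\to C(k^+)$. The composite $b(1^+)\circ U\sigma$ is the Segal map of $H(C(1^+))$ followed by the weak equivalence $(UC(1^+))^k\to(UE)^k$. Hence $\sigma$ is an $\mathcal I$-equivalence. For fibrant $W\in\mathcal C$, the Γ-space $\Phi W$ is therefore levelwise Kan and special, since its Segal maps are $\operatorname{Map}(\sigma,W)$.

If $W$ is also grouplike, then $W\simeq\Omega W'$ with $W'$ fibrant. So $\Phi W$ is level equivalent to $\Omega\Phi W'$, which is very special by the Eckmann–Hilton argument. Thus $\Phi\colon\mathcal C_{\rm gp}\to\mathcal G$ preserves fibrant objects. It preserves acyclic fibrations because each $C(k^+)$ is cofibrant. By (F5), $\Lambda\dashv\Phi$ is a Quillen adjunction.

Lift $\xi$ to a map $e\colon P\to C(1^+)$, which we also regard as a vertex of $C(1^+)(\mathbf 1)$. This map is a gp-equivalence. For $W$ fibrant in $\mathcal C_{\rm gp}$, we obtain a natural weak equivalence
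$$(\Phi W)(1^+)\xrightarrow{\ e^*\ }W(\mathbf 1)\longrightarrow UW.\tag{5}$$
By (5) and (F3), $\Phi$ reflects weak equivalences between fibrant objects. It remains to show that the derived unit is invertible.

### The main step

For a Γ-space $X$, define $j_X\colon X(1^+)\to(\Lambda X)(\mathbf 1)\to U\Lambda X$ by $x\mapsto e\otimes x$.

**Proposition 4.** *For cofibrant $X$, there is a natural chain of stable equivalences between $X$ and $H\Lambda X$. At $1^+$ it is a chain of maps under $X(1^+)$, with structure map the identity at one end and $j_X$ at the other.*

*Proof.* For a based functor $F\colon\mathcal F^{\rm op}\to\mathcal G$, put
$$F\odot X=\int^{k^+}F(k^+)\wedge X(k^+).$$
The Yoneda lemma gives $\mathbb S^{\times}\odot X=X$, $\;F\odot\mathbb S^{\times k}=F(k^+)$, and $\Lambda(\mathbb S^{\times k})=C(k^+)$. From (4) we obtain
$$X=\mathbb S^{\times}\odot X\xrightarrow{\ a\ }(HE)^{\times}\odot X\xleftarrow{\ b\ }(H\circ C)\odot X\xrightarrow{\ c\ }H\Lambda X.\tag{6}$$
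Here $c$ is the assembly map. A simplex $x\in X(k^+)_q$ determines a homomorphism $C(k^+)_q\to(\Lambda X)_q$, and $c(-\wedge x)$ is the map that it induces on the $q$-simplices of $H$.

All the functors and maps in (6) are degreewise. By (R), we may assume that $X=\bigvee_\alpha\mathbb S^{\times k_\alpha}$. Then (6) becomes
$$\bigvee_\alpha\mathbb S^{\times k_\alpha}\to\bigvee_\alpha(HE)^{\times k_\alpha}\leftarrow\bigvee_\alpha H(C(k_\alpha^+))\to H\Big(\coprod_\alpha C(k_\alpha^+)\Big).$$
The first two maps are wedges of the stable equivalences (4). The third is a stable equivalence by Proposition 2(b).

For the last assertion, let $X$ be arbitrary. A vertex $z\in F(1^+)(1^+)$ gives a map $X(1^+)\to(F\odot X)(1^+)$ by $x\mapsto z\wedge x$. For the first three terms of (6), use the vertices $1\in\mathbb S(1^+)$, $\xi\in UE$ and $e\in UC(1^+)$. The resulting maps are compatible because $a(1)=\xi=b(e)$. The first is the identity, and $c(e\wedge x)=j_X(x)$. ∎

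### The derived unit

It suffices to treat a cofibrant and fibrant $X$. Choose an acyclic cofibration $\Lambda X\to W$ in $\mathcal C_{\rm gp}$ with $W$ fibrant. Its adjoint $u\colon X\to\Phi W$ is the derived unit.

By (3), the map $H\Lambda X\to HW$ is a stable equivalence. For every $i\ge0$, Proposition 4 therefore gives a commutative square
$$\begin{array}{ccc}
\pi_iX(1^+)&\longrightarrow&\pi_iUW\\
\downarrow&&\downarrow\\
\pi_i^sX&\xrightarrow{\ \cong\ }&\pi_i^sHW,
\end{array}$$
whose top arrow is induced by $X(1^+)\xrightarrow{j_X}U\Lambda X\to UW$. Both $X$ and $HW$ are very special, so the vertical arrows are bijective by (F3). Hence the top arrow is bijective.

By the definition of the adjunction, this map $X(1^+)\to UW$ is $u(1^+)$ followed by the weak equivalence (5). So $u(1^+)$ is bijective on all $\pi_i$. Since $X$ and $\Phi W$ are very special, $u$ is a stable equivalence by (F3). By (F5), $\Lambda\dashv\Phi$ is a Quillen equivalence.

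Finally, $H$ has a left derived functor on $\mathcal C_{\rm gp}$ by (3), and Proposition 4 gives $\mathbb LH\circ\mathbb L\Lambda\cong\mathrm{id}$. Thus $\mathbb LH\cong\mathbb R\Phi$ is an equivalence. Theorem B identifies $\operatorname{Ho}(\mathcal C_{\rm gp})$ with the homotopy category of grouplike objects. The associated spectrum functor identifies $\operatorname{Ho}(\mathcal G)$ with the homotopy category of connective spectra [BF, Theorem 5.8]. The spectrum of $HA$ is $B^\infty A$, which proves the second assertion of Theorem A. ∎

## 6. Topological spaces

Let $\mathcal C^{\rm top}$ and $\mathcal G^{\rm top}$ be the corresponding model categories based on compactly generated weak Hausdorff spaces ([SS12, Proposition 3.5], [Sw, Theorem B1]). In both, $\operatorname{Sing}$ creates the fibrations and weak equivalences, and $|-|\dashv\operatorname{Sing}$ is a simplicial Quillen equivalence. It identifies derived mapping spaces and the derived adjunctions $B\dashv\Omega$. Hence the local equivalences for the topological version of $\xi$ are the maps $f$ for which $\operatorname{Sing}f$ is a gp-equivalence.

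Let $I$ and $J$ be generating cofibrations and generating acyclic cofibrations of $\mathcal C_{\rm gp}$. By Kan's theorem [Hi, 11.3.2], this model structure transfers along $|-|\dashv\operatorname{Sing}$ provided two conditions hold.

1. *The sets $|I|$ and $|J|$ permit the small object argument.* This holds because cofibrations in $\mathcal C^{\rm top}$ are levelwise closed inclusions [SS12, Proposition 12.7], their transfinite composites are formed levelwise, and every space is small relative to closed inclusions [Ho, 2.4.1].
2. *Relative $|J|$-cell complexes are local equivalences.* This holds because $\mathcal C^{\rm top}$ is left proper, so cofibrations that are local equivalences are closed under pushouts and transfinite composition [Hi, 3.2.10 and 3.2.11].

The transferred structure has the same acyclic fibrations as $\mathcal C^{\rm top}$, and hence the same cofibrations. It is therefore the Bousfield localization $\mathcal C^{\rm top}_{\rm gp}$. The adjunction $|-|\dashv\operatorname{Sing}$ remains a Quillen equivalence, since its unit is a level equivalence.

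Theorem B carries over because $|(\operatorname{Sing}A)_{h\mathcal I}|\to A_{h\mathcal I}$ is a weak equivalence of monoids. As in [SS13], classifying spaces of topological monoids that are not well-based are formed with the fat realization.

Define $\Lambda^{\rm top}\dashv\Phi^{\rm top}$ by the same formulas as before, using $|C|$. Then $\operatorname{Sing}\Phi^{\rm top}\cong\Phi\operatorname{Sing}$, so $\Phi^{\rm top}$ is right Quillen. It is a Quillen equivalence by two-out-of-three. The assertion about $B^\infty$ also carries over, since realization commutes with $U$ and $B$.
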